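\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\Bl}{B\ell}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title[Polynomial splittings via crossing changes]{Polynomial splittings of metabelian rho--invariants via crossing changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of S.-G.~Kim and T.~Kim that the vanishing of metabelian von Neumann $\rho$--invariants passes from a connected sum to its two summands when their Alexander polynomials are coprime. The proof factors a single hermitian matrix, obtained by tying one summand into the other with crossing changes. The only property of the $\rho$--invariant that it uses is its description as a signature defect.
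\end{abstract}

\maketitle

\section{Introduction}

A knot in $S^3$ is \emph{slice} if it bounds a locally flat disk in the 4--ball. Under connected sum, knots modulo slice knots form the \emph{knot concordance group}. One way to study this group is to separate knots according to the factors of their Alexander polynomials. For this one needs to know that if a sliceness obstruction vanishes on a sum of two knots with coprime polynomials, then it vanishes on each of them. Levine \cite{lev69} established this for his Seifert form obstructions, and S.-G.~Kim \cite{kim05} for the Casson--Gordon--Gilmer invariants.

Cochran, Orr and Teichner \cite{cot03} obtained further obstructions from the von Neumann $\rho$--invariants of Cheeger and Gromov \cite{chg85}. Write $M_K$ for the zero surgery on a knot $K$, and put $\Lambda:=\bbq[t^{\pm1}]$. Each $x\in H_1(M_K;\Lambda)$ determines a metabelian representation $\phi_x$ of $\pi_1(M_K)$, and so a real number $\rho(K,\phi_x)$. The knot has \emph{vanishing $\rho$--invariants} if these numbers are zero on some submodule that is self-annihilating for the Blanchfield form. (The definitions are in Section~\ref{sec:prelim}.) Slice knots have this property \cite[Theorem 4.6]{cot03}.

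Our purpose is to give a simpler proof of the following theorem of S.-G.~Kim and T.~Kim.

\begin{thm}[{\cite[Theorem 1.1]{kk08}}]\label{thm:main}
Suppose that $K_1\#K_2$ has vanishing $\rho$--invariants and that the Alexander polynomials of $K_1$ and $K_2$ are coprime. Then $K_1$ and $K_2$ have vanishing $\rho$--invariants.
\end{thm}

\noindent
We prove it in its stronger form \cite[Theorem 3.1]{kk08}, which is Theorem~\ref{thm:splitting} below.

Splitting the submodule is elementary, and we do it as in \cite{kim05,kk08}. The substance of the theorem is the equality $\rho(K_1\#K_2,\phi_{(x,0)})=\rho(K_1,\phi_x)$. The known route to it passes through four results.
\begin{enumerate}
\item The two sides differ by $\rho(K_2,\phi_0)$. This is shown with a cobordism having three boundary components. In \cite{kk08} the cobordism is analyzed by Kirby calculus and by homology over a skew field \cite[Lemma 4.2]{cot04}. Cochran, Harvey and Leidy \cite[Lemma 2.3]{chl09} give a shorter Mayer--Vietoris argument.
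\item The number $\rho(K_2,\phi_0)$ is the integral of the Levine--Tristram signature function of $K_2$ \cite[Proposition 5.1]{cot04}. This takes a second 4--manifold.
\item A self-annihilating submodule makes $K_2$ algebraically slice \cite{kea75}.
\item The signature function of an algebraically slice knot is zero almost everywhere.
\end{enumerate}
In the arXiv version of \cite{kk08}, the representation induced on $K_2$ is treated as trivial. It is in fact the abelianization $\phi_0$, and (2)--(4) are what justify discarding its $\rho$--invariant. The later higher-order splitting theorems make additional assumptions, either on higher-order Blanchfield forms \cite{kk14} or on solvability \cite{kkk19}.

Our proof uses none of (1)--(4). We tie $K_2$ into $K_1$ by surgeries inside a solid torus, and record them in a hermitian matrix $A$ over $\Lambda$. The trace of the surgeries shows that the two sides differ by $\int_{S^1}\sign A(\omega)\,d\omega-\sign A(1)$. The self-annihilating submodule gives a factorization $A=QUQ^*$ with $U$ invertible over $\Lambda$, so this difference is zero. There is only one 4--manifold, and it has the same fundamental group as $M_{K_1}$, so the representation extends automatically. No Seifert forms, handle slides or noncommutative localization are needed.

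The tools are classical; what we contribute is the shorter route through them. Surgery descriptions of the Alexander module go back to Levine \cite{lev65} and Rolfsen \cite{rol76}, and their relation to the Blanchfield form is also known; see Borodzik and Friedl \cite[Theorem 2.6]{bf15}. Our cobordism is closest to the construction of \cite[Section 3]{cot04}, where a 4--manifold with infinite cyclic fundamental group is glued in along a solid torus. The factorization is the usual passage from a self-annihilating submodule to a unimodular lattice; compare \cite[Chapter IV]{mh73}, and see \cite{bcp21} for signatures of linking forms over Laurent polynomial rings. We prove what we need from these sources directly. Section~\ref{sec:examples} illustrates the argument with two twist knots.

\section{Preliminaries}\label{sec:prelim}

We fix definitions and conventions. The ring $\Lambda$ is a principal ideal domain with involution $t\mapsto t^{-1}$, and $A^*$ denotes the conjugate transpose of a matrix $A$.

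Let $a$ and $b$ be rational 1--cycles in the infinite cyclic cover of $M_K$. Choose a nonzero $p\in\Lambda$ and a 2--chain $F$ with $\partial F=pb$. The \emph{Blanchfield form} on the Alexander module $H_1(M_K;\Lambda)$ is
\begin{equation}\label{eq:bl}
\Bl(a,b):=\frac1p\sum_{k\in\bbz}(t^ka\cdot F)\,t^k\ \in\ \bbq(t)/\Lambda .
\end{equation}
It is conjugate linear in $a$ and linear in $b$. The exterior of $K$ has the same Alexander module as $M_K$, so the form may be computed there. A submodule $P$ is \emph{self-annihilating} if it equals
\[
P^\perp:=\{b\mid \Bl(a,b)=0\text{ for all }a\in P\}.
\]

Let $\Gamma:=\bbq(t)/\Lambda\rtimes\bbz$, where the generator $(0,1)$ of $\bbz$ acts as multiplication by $t$. We denote this generator by $t$ as well. Fix a meridian $\mu$ of $K$, and let $\epsilon\colon\pi_1(M_K)\to\bbz$ be the abelianization with $\epsilon(\mu)=1$.

\begin{defn}\label{defn:rep}
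For $x\in H_1(M_K;\Lambda)$, define $\phi_x\colon\pi_1(M_K)\to\Gamma$ by
\[
\phi_x(y):=\bigl(\Bl(x,[y\mu^{-\epsilon(y)}]),\ \epsilon(y)\bigr).
\]
We write $\rho(K,\phi_x)$ for the von Neumann $\rho$--invariant $\rho(M_K,\phi_x)$.
\end{defn}

The $\rho$--invariant is a signature defect \cite[Section 5]{cot03}: if $W$ is a compact oriented 4--manifold with $\partial W=M\sqcup-M'$ and $\psi\colon\pi_1(W)\to\Gamma$ is a homomorphism, then
\begin{equation}\label{eq:rho}
\rho(M,\psi|_M)-\rho(M',\psi|_{M'})=\sigma^{(2)}_\Gamma(W,\psi)-\sigma_0(W).
\end{equation}
Here $\sigma_0$ is the ordinary signature. The term $\sigma^{(2)}_\Gamma$ is the $L^2$--signature of the intersection form with coefficients in $\calu\Gamma$, the algebra of operators affiliated to the group von Neumann algebra.

The $L^2$--signature of a hermitian matrix $A$ over $\bbz\Gamma$ is by definition the von Neumann trace $\tr_\Gamma\sgn(A)$, where the sign function is applied by the spectral theorem. When the entries of $A$ lie in $\bbz[t^{\pm1}]\subset\bbz\Gamma$, we have the familiar formula
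\begin{equation}\label{eq:integral}
\tr_\Gamma\sgn(A)=\int_{S^1}\sign A(\omega)\,d\omega ,
\end{equation}
where the circle has total measure one. Indeed, $\tr_\Gamma f(A)=\int_{S^1}\tr f(A(\omega))\,d\omega$ for every polynomial $f$, because both sides are the constant coefficient of $\tr f(A)$. Each side integrates $f$ against a compactly supported measure on $\bbr$. The two measures therefore agree, and we may take $f=\sgn$.

\section{Polynomial splitting theorem}\label{sec:splitting}

Write $M_i:=M_{K_i}$ and $M:=M_{K_1\#K_2}$. The exterior of $K_1\#K_2$ is the union of the exteriors $E_1$ of $K_1$ and $E_2$ of $K_2$ along a meridional annulus, on which we place the base point and $\mu$. The inclusions of $E_1$ and $E_2$ give the usual orthogonal decomposition
\[
H_1(M;\Lambda)=H_1(M_1;\Lambda)\oplus H_1(M_2;\Lambda),\qquad \Bl=\Bl_1\oplus\Bl_2 .
\]
Theorem~\ref{thm:main} is contained in the next statement.

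\begin{thm}\label{thm:splitting}
Assume that the Alexander polynomials $\Delta_1$ and $\Delta_2$ of $K_1$ and $K_2$ are coprime. Let $P\subset H_1(M;\Lambda)$ be a self-annihilating submodule with $\rho(K_1\#K_2,\phi_z)=0$ for every $z\in P$. Then $P=P_1\oplus P_2$, where each $P_i\subset H_1(M_i;\Lambda)$ is self-annihilating and $\rho(K_i,\phi_x)=0$ for every $x\in P_i$.
\end{thm}

\begin{proof}
\emph{First, we split $P$.}
Choose $f,g\in\Lambda$ with $f\Delta_1+g\Delta_2=1$. Since $\Delta_i$ annihilates $H_1(M_i;\Lambda)$, the projections onto the two summands are multiplication by $g\Delta_2$ and by $f\Delta_1$. They preserve $P$, so $P=P_1\oplus P_2$ with $P_i\subset H_1(M_i;\Lambda)$. By orthogonality $P^\perp=P_1^\perp\oplus P_2^\perp$, and hence $P_i=P_i^\perp$. By symmetry it remains to show that
\begin{equation}\label{eq:goal}
\rho(K_1\#K_2,\phi_{(x,0)})=\rho(K_1,\phi_x)\qquad\text{for }x\in P_1.
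\end{equation}

\smallskip
\emph{Second, we describe $K_2$ by a matrix.}
Take a ball that meets $K_1$ in an unknotted arc. The exterior of the arc in the ball is a solid torus $V$ with $\pi_1(V)=\langle\mu\rangle$, and the part of the knot exterior outside the ball is $E_1$. We can tie $K_2$ into the arc by crossing changes. These are effected by $\pm1$--surgeries on an unlink $c_1,\dots,c_n\subset V$ whose components have linking number zero with $K_1$, and so are null-homotopic in $V$. The surgeries turn $V$ into $E_2$. They preserve the zero framing of the knot, so they turn $M_1$ into $M$.

Choose a lift $\tilde c_i$ of each $c_i$ to the universal cover $\widetilde V=D^2\times\bbr$, and let $\tilde c_i'$ be its push-off along the surgery framing. Define a hermitian matrix $A$ over $\bbz[t^{\pm1}]$ by
\[
A_{ij}:=\sum_{k\in\bbz}\operatorname{lk}(t^k\tilde c_i,\tilde c_j')\,t^k .
\]
Then $A(1)$ is the linking matrix of the framed unlink, so $\det A(1)=\pm1$. We claim that, for a fixed choice of sign,
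\begin{equation}\label{eq:presentation}
H_1(M_2;\Lambda)=\Lambda^n/A\Lambda^n,\qquad \Bl_2(u,v)=\pm u^*A^{-1}v .
\end{equation}

Let $N\subset\widetilde V$ be the exterior of all the curves $t^k\tilde c_i$. As $\widetilde V$ is contractible, $H_1(N;\bbq)$ is the free $\Lambda$--module on the meridians $m_i$ of the $\tilde c_i$, and $\tilde c_j'$ is homologous in $N$ to $\sum_iA_{ij}m_i$. The infinite cyclic cover of $E_2$ is obtained from $N$ by gluing in solid tori with meridian disks bounded by the $t^k\tilde c_j'$. This gives the first equality.

The disk bounded by $\tilde c_j'$ and the homology in $N$ together form a 2--chain $F_j$ with $\partial F_j=\sum_iA_{ij}m_i$. The class $t^km_i$ is represented by the core of the corresponding new solid torus. This core misses $F_j$ unless $(k,i)=(0,j)$, in which case it meets $F_j$ once, with a sign independent of $j$. For $v\in\Lambda^n$ and $p=\det A$, the chain $\sum_j(pA^{-1}v)_jF_j$ has boundary $pv$. Now \eqref{eq:bl} gives the second equality.

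\smallskip
\emph{Next, we use $P_2$ to factor $A$.}
The preimage of $P_2$ in $\Lambda^n$ contains $A\Lambda^n$, so it is free of rank $n$. Write it as $Q\Lambda^n$. Then $A=QR$, where $Q$ and $R$ are square matrices over $\Lambda$. Since $A=A^*=R^*Q^*$, we have
\[
Q^*A^{-1}R^*=I .
\]
By \eqref{eq:presentation}, the columns of $R^*$ represent elements of $P_2^\perp=P_2$. Thus $R^*=QU$ for a matrix $U$ over $\Lambda$, and
\[
A=QUQ^* .
\]
It follows that $U$ is hermitian. Its inverse $Q^*A^{-1}Q$ also has entries in $\Lambda$, because $P_2\subset P_2^\perp$. So $U(\omega)$ is nonsingular for every $\omega\in S^1$, and its signature is constant by continuity. Moreover, $A(\omega)$ is congruent to $U(\omega)$ whenever $\det A(\omega)\ne0$. This holds at $\omega=1$, and hence at all but finitely many $\omega$. Therefore
\begin{equation}\label{eq:constant}
\int_{S^1}\sign A(\omega)\,d\omega=\sign A(1).
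\end{equation}

\smallskip
\emph{Finally, we compare the $\rho$--invariants.}
Let $W$ be the trace of the surgeries, that is, $M_1\times[0,1]$ with 2--handles attached along the framed curves $c_i\times1$. Then $\partial W=M\sqcup-M_1$. Let $X\subset W$ be the union of $V\times[0,1]$ and the handles. Since the $c_i$ are null-homotopic in $V$, we have $\pi_1(X)=\langle\mu\rangle$ and
\[
W\simeq M_1\vee S_1\vee\dots\vee S_n .
\]
Here the 2--sphere $S_i$ is mapped into $X$ as the core of the $i$th handle together with a null-homotopy of $c_i$ in $V\times[0,1]$. In particular $\pi_1(W)=\pi_1(M_1)$, so $\phi_x$ defines a homomorphism $\psi\colon\pi_1(W)\to\Gamma$.

The restriction of $\psi$ to $M$ is $\phi_{(x,0)}$. It is enough to check this on $\pi_1(E_1)$ and $\pi_1(E_2)$, which generate $\pi_1(M)$. By Definition~\ref{defn:rep} and orthogonality, $\phi_{(x,0)}$ is $\phi_x$ on the first group and $y\mapsto t^{\epsilon(y)}$ on the second. The same holds for $\psi$: on the first group because $E_1\times[0,1]\subset W$, and on the second because $E_2\subset X$ and $\psi(\mu)=t$.

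With coefficients in $\bbz$ or in $\calu\Gamma$, the module $H_2(W)$ is the direct sum of $H_2(M_1)$ and the free module on the $S_i$. The first summand comes from the boundary, so it pairs to zero with everything. Since $t$ has infinite order in $\Gamma$, the preimage of $X$ in the $\Gamma$--cover of $W$ consists of disjoint copies of the universal cover of $X$. That cover is $\widetilde V\times[0,1]$ with handles attached along the $t^k\tilde c_i$, and in it the intersection numbers of the lifted spheres are the linking numbers of these framed curves. The intersection matrix of the $S_i$ is therefore $A$ over $\calu\Gamma$ and $A(1)$ over $\bbz$. By \eqref{eq:rho} and \eqref{eq:integral},
\begin{equation}\label{eq:difference}
\rho(K_1\#K_2,\phi_{(x,0)})-\rho(K_1,\phi_x)=\int_{S^1}\sign A(\omega)\,d\omega-\sign A(1).
\end{equation}
The right side is zero by \eqref{eq:constant}. This proves \eqref{eq:goal}, and with it the theorem.
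\end{proof}

\section{Examples}\label{sec:examples}

The derivations of \eqref{eq:presentation} and \eqref{eq:difference} apply to any two knots and any $x\in H_1(M_1;\Lambda)$. If $K_2$ has unknotting number one, we may take $n=1$. Then $A=\pm\Delta_2$, where $\Delta_2$ is normalized to be symmetric with $\Delta_2(1)=1$.

Let $K_2$ be the stevedore knot. Then
\[
A=\pm(5-2t-2t^{-1})=\pm(2t-1)(2t^{-1}-1).
\]
This is the factorization found in the proof, with $Q=2t-1$ and $U=\pm1$. The sign of $A(\omega)=\pm|2\omega-1|^2$ is constant, and \eqref{eq:difference} vanishes.

Now let $K_2$ be a trefoil, so that $A=\pm(t-1+t^{-1})$. The function $\omega-1+\omega^{-1}$ is positive on one third of the circle, including $\omega=1$, and negative on two thirds. Hence \eqref{eq:difference} equals $\mp4/3$. So the second summand can contribute to $\rho(K_1\#K_2,\phi_{(x,0)})$ even though the second coordinate is zero, and the use of $P_2$ in the proof of \eqref{eq:goal} cannot be omitted.

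\end{document}
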